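\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\e}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\E}{\mathbb{E}}

\title{\large\bf Approximating the Distance to Minor-Closed Properties\\
in the Bounded-Degree Graph Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planarity, like every minor-closed property, can be tested in the
bounded-degree graph model with a number of queries that does not depend on
the size of the graph. The known testers are only required to accept graphs
that have the property, and it was left open whether one can also approximate
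the {\em distance}\/ of an arbitrary graph to the property to within a
constant factor.

We show that one can, and at almost polynomial cost. For every minor-closed
property and degree bound $d$, the distance can be approximated to within a
constant factor (20 for planarity) and an additive error $\delta$ using
$(d/\delta)^{O(\log\log(d/\delta))}$ queries. Using
$(d/\delta)^{O(\log(d/\delta))}$ queries, the factor can be made arbitrarily
close to~2, regardless of the property.

The multiplicative error cannot be avoided. Approximating the distance to
planarity to within any factor below $33/32$ requires a linear number of
queries.
\end{abstract}

\tableofcontents

\section{Introduction}

A property tester distinguishes objects that have a property from objects
that are far from having it, while inspecting a small part of the object.
Parnas, Ron and Rubinfeld~\cite{PRR} introduced two more demanding tasks.
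A {\em tolerant}\/ tester must also accept objects that are close to the
property, and a {\em distance approximator}\/ must estimate how far the object
is. A basic question is which testable properties admit such algorithms.

For dense graphs the answer is ``all of them''~\cite{FN}, and the overhead
was recently shown to be polynomial~\cite{CS}. In the bounded-degree graph
model~\cite{GR}, tolerant testing can be much harder than testing~\cite{GW},
and positive results have been obtained one property at a time. Marko and
Ron~\cite{MR} treated edge-connectivity, subgraph-freeness, being Eulerian
and cycle-freeness. Their bound for subgraph-freeness was recently improved
by Levi and Meiri~\cite{LM}.

Minor-closed properties are a central family of testable properties in this
model. In this work we answer the foregoing question for the entire family.

\subsection{The problem and prior work}

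The input is a graph $G=(V,E)$ with $V=[n]$ and maximum degree at most $d$.
A query $(v,i)$ returns the $i$th neighbor of $v$, or a special symbol if
there is none. Throughout, a {\sf minor-closed property} is a class $\Pi$ of
graphs that is closed under taking minors, contains all edgeless graphs, and
does not contain all graphs. Constants hidden in $O$-notation may depend on
$\Pi$. Since adding edges never helps, the distance of $G$ to $\Pi$ is
\[
\dist_\Pi(G)=\frac{\min\{|X|:\ X\subseteq E,\ G-X\in\Pi\}}{dn}.
\]

\begin{definition}[distance approximation]\label{def:approx}
An {\sf $(\alpha,\delta)$-approximator} for $\Pi$ is a randomized algorithm
that is given $n$, $d$ and query access to an arbitrary graph $G$ as above.
With probability at least $2/3$, it outputs a number between
$\dist_\Pi(G)-\delta$ and $\alpha\cdot\dist_\Pi(G)+\delta$.
\end{definition}

An $(\alpha,\delta)$-approximator distinguishes graphs at distance at most
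$\e$ from graphs at distance more than $\alpha\e+2\delta$, and so it yields a
tolerant tester.

\paragraph{What was known.}
Benjamini, Schramm and Shapira~\cite{BSS} proved that every minor-closed
property is testable with a number of queries that depends only on $d$ and the
proximity parameter $\e$. Hassidim, Kelner, Nguyen and Onak~\cite{HKNO}
introduced {\em partition oracles}, which give local access to a partition of
a minor-free graph into small parts with few edges between them. The cost of
these oracles was reduced to $(d/\e)^{O(\log(1/\e))}$ by Levi and
Ron~\cite{LR}. Kumar, Seshadhri and Stolman obtained a polynomial
tester~\cite{KSS2} and a polynomial partition oracle~\cite{KSS3}. These
oracles are analyzed for inputs that exclude a minor. Likewise, the results of
Newman and Sohler~\cite{NS} assume that the input itself can be cut into small
parts at negligible cost. A graph at distance $\e$ from planarity need not
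satisfy either assumption.

The best guarantee that we know for noisy inputs is implicit in~\cite{BSS},
and it loses a logarithmic factor. They show that local statistics distinguish
graphs that can be cut into parts of size $k$ by removing $\e n$ edges from
graphs that require more than $4\e\log(4d/\e)\cdot n$ removals. The radius of
these statistics is very large.

Among algorithms that read the whole graph, the closest work is that of Gupta,
Lee, Li, Manurangsi and W{\l}odarczyk~\cite{GLLMW}. They give a
$(2+\eta)$-approximation for cutting a graph into parts of size $k$, and a
$(3+\eta)$-approximation for edge deletion to minor-closed classes of bounded
treewidth in bounded-degree graphs. It seems likely that simulating their
local search, as in~\cite{NO}, would give a constant factor for our problem.
However, that simulation uses a number of queries that is at least exponential
in $1/\delta$.

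\subsection{Our results}

Our main result is a constant-factor approximator whose query complexity is
almost polynomial.

\begin{theorem}[a constant factor]\label{thm:main}
For every minor-closed property $\Pi$ there is a constant $C$ such that, for
every $d$ and every $\delta\in(0,1/4)$, there is a $(C,\delta)$-approximator
for $\Pi$ that makes $(d/\delta)^{O(\log\log(d/\delta))}$ queries.
For planarity one may take $C=20$.
\end{theorem}

In particular, graphs at distance at most $\e$ from planarity can be
distinguished from graphs at distance more than $21\e$ using
$(d/\e)^{O(\log\log(d/\e))}$ queries. At quasi-polynomial cost, the factor
becomes independent of the property.

\begin{theorem}[a factor close to two]\label{thm:two}
For every minor-closed property $\Pi$, every constant $\eta>0$, every $d$ and
every $\delta\in(0,1/4)$, there is a $(2+\eta,\delta)$-approximator for $\Pi$
that makes $(d/\delta)^{O(\log(d/\delta))}$ queries. The hidden constant
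depends on $\Pi$ and $\eta$.
\end{theorem}

The distance to cycle-freeness can be approximated with a purely additive
error~\cite{MR}. For planarity this is impossible with any sublinear number of
queries.

\begin{theorem}[a linear lower bound]\label{thm:lower}
For every $\alpha<33/32$ there are constants $d$ and $\delta>0$ such that
every $(\alpha,\delta)$-approximator for planarity makes $\Omega(n)$ queries
on graphs of maximum degree $d$.
\end{theorem}

Two quantitative gaps remain.

\begin{problem}[polynomial complexity and the best factor]
Can a constant factor be obtained with $\poly(d/\delta)$ queries? Where in
$[33/32,2]$ is the infimum of the factors that can be obtained for planarity
with a number of queries independent of $n$?
\end{problem}

\subsection{Techniques}

Both approximators locally construct a set of edges whose removal leaves small
components that have the property, and then estimate its size by sampling.
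The set is improved in phases. Each phase multiplies the query complexity, so
the goal is to have few phases. The analysis compares the current set to a
fixed near-optimal set $Z$, which we think of as noise.

\paragraph{Proving Theorem \ref{thm:main}.}
The combinatorial oracles of~\cite{HKNO,LR} repeatedly contract heavy edges,
following~\cite{CHW}. On a noisy input they also contract noise edges, and
then the contracted graph may be far from minor-free. Hence our phases must be
able to split the parts formed earlier. We use two kinds of phases.

An {\em expansion phase}\/ lets any subset of a part move to a neighboring
part. This is the expansion move of Boykov, Veksler and Zabih~\cite{BVZ}.
We analyze it by applying the heavy-edge argument of~\cite{CHW} to the common
refinement of the current partition and the partition defined by $Z$. The
algorithm does not know this refinement, but contracting its parts in $G-Z$
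gives a minor of $G-Z$. Each such phase reduces the cut by a constant factor,
until the cut is $O(|Z|)$. Using only these phases would require
logarithmically many of them.

A {\em walk phase}\/ makes faster progress. Random walks, which underlie
\cite{KSS2,KSS3}, turn noise of density $\theta$ into a cut of density
$\theta^{\Omega(1)}$. We apply them to the multigraph formed by the currently
cut edges, so that this polynomial loss affects only the {\em ratio}\/ $M$
between the current cut and the noise. Before contracting the parts, we split
them until they are well-linked with respect to their boundaries, as
in~\cite{Racke,GRST}. This ensures that contraction amplifies the noise by
only a logarithmic factor. A walk phase replaces $M$ by roughly $M^{2/3}$.
So a doubly logarithmic number of walk phases makes $M$ polylogarithmic, and a
doubly logarithmic number of expansion phases then makes it constant.

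\paragraph{Proving Theorem \ref{thm:two}.}
The factor 2 comes from the exchange argument used in~\cite{GLLMW}: one tries
to insert each optimal component into the current solution, and each edge of
$Z$ is charged at most twice. The difficulty is to perform a constant fraction
of the profitable exchanges in few parallel rounds, although every vertex
takes part in exponentially many of them. We use the decomposition of Klein,
Plotkin and Rao~\cite{KPR} to confine each exchange to a polynomial-size
neighborhood of a center. We then let each cut edge divide its capacity among
the nearby centers by multiplicative weights. The number of rounds is
logarithmic in the number of centers, and does not depend on the number of
exchanges.

\paragraph{Proving Theorem \ref{thm:lower}.}
We encode 3CNF formulas by graphs in which inconsistent choices create
$K_5$-minors. The hard formulas are derived from sparse linear systems,
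following Bogdanov, Obata and Trevisan~\cite{BOT}.

\subsection{Discussion}

Our bounds refer to query complexity only. The algorithms solve optimization
problems on the explored subgraphs by exhaustive search, and we do not claim
comparable bounds on their running time.

The proofs give more than an estimate. For properties that are closed under
disjoint union, they provide local access to a subgraph of the input that has
the property and has small components. Up to the additive error, the expected
number of omitted edges is within a constant factor of the minimum. Hence, we
obtain a partition oracle whose guarantee degrades linearly with the amount of
noise.

\section{The Constant-Factor Approximator}\label{sec:const}

We first assume that $\Pi$ is {\sf additive} (i.e., closed under disjoint
union), and that the algorithm is given an upper bound on the amount of noise.
Both assumptions are removed in Section~\ref{sec:general}. We fix an integer
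$a\geq1$ such that every graph in $\Pi$ has an orientation with out-degrees at
most $a$. Such a constant exists by Mader's theorem~\cite{Mader}, and for
planarity we may take $a=3$.

\begin{definition}[decompositions and their oracles]
A set $X\subseteq E$ is a {\sf $k$-decomposition} if every connected component
of $G-X$ has at most $k$ vertices. It is {\sf valid} if $G-X\in\Pi$. It is a
{\sf $k$-partition} if every edge of $X$ joins two different components, which
are then called {\sf parts}.

An {\sf oracle} for a random decomposition $X$ is an algorithm that has access
to $G$ and to a random seed, which together determine $X$. On input $v$, it
returns the component of $v$ in $G-X$ and all edges of $G$ that touch this
component.
\end{definition}

\begin{theorem}[an oracle that gets a bound on the noise]\label{thm:core}
Let $\Pi$ be an additive minor-closed property. Given $\e\in(0,1]$ and an
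integer $k\geq\max(4,1/\e)$, one can implement an oracle for a valid
$k$-decomposition $X$ that makes $(kd)^{O(\log\log(kd))}$ queries per call and
has the following guarantee. If $G$ has a valid $k$-decomposition $Z$ with
$|Z|\leq\e dn$, then
\[
\E|X|\ \leq\ (6a+1)\cdot|Z|+\e dn/2 .
\]
\end{theorem}

The validity of $X$ and the query bound hold for every input, whether or not
such a $Z$ exists.

\subsection{Proof of Theorem \ref{thm:core}}

Fix $Z$ as in the statement, and let $L=\log_2(kd)$. The set $Z$ is used only
in the analysis. A {\sf phase} transforms a $k$-partition $X$ into a
$k$-partition $X'$, using a fresh portion of the seed. We call it {\sf cheap}
if a call to the oracle for $X'$ can be answered by $\poly(kd)$ calls to the
oracle for $X$. Whenever we make a choice, ties are broken by a fixed rule
based on the names of the vertices, so that different calls are consistent.

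Each phase first assigns labels to the vertices, and then applies the
following step.

\begin{claim}[from labels to a partition]\label{clm:trim}
Suppose that every label is given to at most $\poly(kd)$ vertices, and that
the label of a vertex can be computed by $\poly(kd)$ calls to the oracle for
$X$. Let $Y$ be the set of edges whose endpoints have different labels. Then a
cheap phase yields a $k$-partition $X'$ with $|X'|\leq|Y|+|Z|$.
\end{claim}

\begin{proof}
Add to $Y$ a smallest $k$-decomposition of each component of $G-Y$. By
minimality, the result is a $k$-partition. The restriction of $Z$ to each
component is a candidate, so at most $|Z|$ edges are added. The component of a
vertex in $G-Y$ is found by a search that computes $\poly(kd)$ labels.
\end{proof}

\paragraph{The expansion phase.}
Color each part of $X$ red or blue, uniformly and independently. Every vertex
in a blue part is labeled by that part. Each red part $Q$ labels each of its
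vertices either by $Q$ or by a blue part adjacent to $Q$, so as to maximize
its {\sf profit}. The profit is the number of edges $uv$ such that $u\in Q$
and $u$ is labeled by the blue part containing $v$, minus the number of edges
inside $Q$ whose endpoints get different labels. A label is given to at most
$k+k^2d$ vertices, and is computed by at most $kd+1$ calls. We finish by
applying Claim~\ref{clm:trim}.

\begin{claim}[progress in an expansion phase]\label{clm:expansion}
For every $k$-partition $X$, the expansion phase yields
$\E|X'|\leq(1-\frac1{4a})\cdot|X|+\frac32\cdot|Z|$.
\end{claim}

\begin{proof}
The number of edges whose endpoints get different labels is at most $|X|$
minus the total profit. We bound the profit from below by exhibiting one
labeling.

Call the components of $G-(X\cup Z)$ {\sf fragments}. Each fragment lies in a
single part, and the edges of $G-Z$ between different fragments are exactly
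those of $X\setminus Z$. Contracting the fragments in $G-Z$ and merging
parallel edges gives a graph in $\Pi$. Orient it with out-degrees at most $a$.
For each fragment $F$ that has an out-neighbor, let $t(F)$ be an out-neighbor
that is joined to $F$ by the largest number of edges of $X\setminus Z$. These
largest numbers sum to at least $|X\setminus Z|/a$.

The fragments $F$ and $t(F)$ lie in different parts. With probability $1/4$,
the first part is red and the second is blue, and in this case we label $F$ by
the part containing $t(F)$. All other vertices are labeled by their own parts.
An edge inside a red part whose endpoints get different labels joins two
fragments, and so belongs to $Z\setminus X$. Hence, the expected total profit
is at least
\[
\frac{|X\setminus Z|}{4a}-\frac{|Z\setminus X|}{2}
\ \geq\ \frac{|X|}{4a}-\frac{|Z|}{2}.
\]
Claim~\ref{clm:trim} adds at most $|Z|$ edges.
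\end{proof}

\paragraph{The auxiliary multigraph.}
We now prepare for the walk phase. For $A\subseteq Q\subseteq V$, let $b_Q(A)$
be the number of edges between $A$ and $V\setminus Q$, and let $b(Q)=b_Q(Q)$.
Let $e(A,B)$ be the number of edges between $A$ and $B$. We say that $Q$ is
{\sf linked} if every $A\subseteq Q$ satisfies
\begin{equation}\label{eq:linked}
e(A,Q\setminus A)\ \geq\ \frac1{6L}\cdot\min\{b_Q(A),\,b_Q(Q\setminus A)\}.
\end{equation}
Starting from the parts of $X$, we repeatedly split a set $Q$ that is not
linked into $A$ and $Q\setminus A$, where $A$ violates~(\ref{eq:linked}). The
resulting sets are called {\sf atoms}. The atoms inside a part are determined
by a single call to the oracle.

Let $\Gamma$ be the multigraph whose nodes are the atoms $Q$ with $b(Q)>0$,
and whose edges are the edges of $G$ between different atoms. The degree of
$Q$ in $\Gamma$ is $b(Q)$. Let $m$ be the number of edges of $\Gamma$.

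\begin{claim}[the structure of $\Gamma$]\label{clm:atoms}
It holds that $m\leq2|X|$. Furthermore, the nodes of $\Gamma$ can be divided
into groups, each of total degree at most $k^2d$, such that at most $12L|Z|$
edges join different groups.
\end{claim}

Thus, $\Gamma$ can be cut into small groups at nearly the cost of $Z$, even
though $X$ was formed without knowledge of $Z$. The groups are used only in
the analysis.

\begin{proof}
Let $\Psi(b)=b\cdot(L+\log_2b)$ and $\Psi(0)=0$. For integers
$0\leq b\leq kd$ we have $Lb\leq\Psi(b)\leq2Lb$. So for the first assertion it
suffices to show that splitting never increases $\sum_Q\Psi(b(Q))$.

Consider a split of $Q$. Let $b_1\leq b_2$ be the two quantities in the
minimum in~(\ref{eq:linked}), let $b=b_1+b_2$, and let $x<b_1/6L$ be the number
of edges cut. The two new sets have $b_1+x\leq\frac7{12}b$ and $b_2+x\leq b$
outgoing edges. Since $\log_2\frac{12}7>\frac34$, we get
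\[
\Psi(b_1+x)+\Psi(b_2+x)\ \leq\ (b+2x)(L+\log_2b)-\tfrac34b_1
\ \leq\ \Psi(b)+4Lx-\tfrac34b_1\ \leq\ \Psi(b).
\]

For the second assertion, consider a node $Q$ of $\Gamma$. Let
$A_1,\ldots,A_r$ be its nonempty intersections with the components of $G-Z$,
where $b_Q(A_1)$ is the largest. Assign $Q$ to the component that contains
$A_1$, and let a group consist of the nodes assigned to one component. A group
has at most $k$ nodes, each of degree at most $kd$.

For $i\geq2$, Eq.~(\ref{eq:linked}) gives
$b_Q(A_i)\leq6L\cdot e(A_i,Q\setminus A_i)$. Edges between different $A_i$'s
belong to $Z$. Hence, $\sum_{i\geq2}b_Q(A_i)$ is at most $12L$ times the number
of edges of $Z$ inside $Q$. An edge between different groups either belongs to
$Z$, or has an endpoint in a set $A_i$ with $i\geq2$ of some atom. The bound
follows.
\end{proof}

\paragraph{Random walks on $\Gamma$.}
Let $\beta\in(0,1/2]$ and $\tau\in(0,1)$ be parameters, and let $W$ be the
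transition matrix of the simple random walk on $\Gamma$. For nodes $u$ and
$c$, define
\[
\pi_u(c)=\beta\sum_{t\geq0}(1-\beta)^t\,W^t(u,c)
\qquad\mbox{and}\qquad
x_u(c)=\big(\pi_u(c)-\tau b(c)\big)_+ ,
\]
where $z_+=\max(z,0)$. Thus, $\pi_u$ is the personalized PageRank distribution
of $u$, and $x_u$ is a truncation of it. By reversibility,
$b(u)\pi_u(c)=b(c)\pi_c(u)$. Below, sums over edges $uv$ range over the edges
of $\Gamma$ with multiplicity.

\begin{claim}[the truncated distributions are smooth and lose little mass]
\label{clm:smooth}
It holds that
\begin{align}
\sum_{uv}\|x_u-x_v\|_1&\ \leq\ 2m\sqrt{2\beta\ln(1/\tau)},\label{eq:smooth}\\
\sum_u b(u)\cdot(1-\|x_u\|_1)&\ \leq\ \frac{24L|Z|}{\beta}+2m\tau k^2d.
\label{eq:mass}
\end{align}
\end{claim}

\begin{proof}
Fix a node $c$, and let $g(u)=\pi_u(c)/b(c)=\pi_c(u)/b(u)$. Then
$0\leq g\leq1$ and $\sum_ub(u)g(u)=1$. The identity
$\pi_u=\beta{\bf1}_u+(1-\beta)\sum_vW(u,v)\pi_v$ gives, for every $u$,
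\[
(1-\beta)\sum_{v:\,uv\text{ an edge}}(g(u)-g(v))
\ =\ \beta\cdot\big({\bf1}[u=c]-b(u)g(u)\big).
\]
Let $h(u)=\ln(\max(g(u),\tau)/\tau)$, which lies in $[0,\ln(1/\tau)]$.
Multiplying by $h(u)$ and summing over $u$, we get
\[
\sum_{uv}(g(u)-g(v))(h(u)-h(v))\ \leq\ \frac{\beta}{1-\beta}\cdot h(c)
\ \leq\ 2\beta\ln(1/\tau).
\]
All terms on the left are nonnegative. Let $f=(g-\tau)_+$. If $f(u)>f(v)$, then
$g(u)-g(v)\geq f(u)-f(v)$ and $h(u)-h(v)\geq(f(u)-f(v))/g(u)$. Also,
$\sum_{uv}\max(g(u),g(v))\leq\sum_ub(u)g(u)=1$. By Cauchy--Schwarz,
\[
\sum_{uv}|f(u)-f(v)|\ \leq\ \sqrt{2\beta\ln(1/\tau)}.
\]
Since $x_u(c)=b(c)f(u)$ and $\sum_cb(c)=2m$, summing over $c$
gives~(\ref{eq:smooth}).

Next, $1-\|x_u\|_1=\sum_c\min(\pi_u(c),\tau b(c))$. By Claim~\ref{clm:atoms},
the nodes in the group of $u$ contribute at most $\tau k^2d$ to this sum. The
other nodes contribute at most the probability that the walk from $u$ leaves
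its group. The measure $b$ is stationary, and under it each step changes the
group with total measure at most $24L|Z|$. The expected number of steps is
less than $1/\beta$, and~(\ref{eq:mass}) follows.
\end{proof}

We compute $x_u$ approximately, using the push procedure of Andersen, Chung
and Lang~\cite{ACL}.

\begin{claim}[local computation]\label{clm:push}
Given $u$, a deterministic procedure that makes $O(1/\beta\tau^2)$ calls to
the oracle for $X$ computes a vector $\widetilde x_u$ such that
$0\leq\widetilde x_u\leq x_u$ and $\|x_u-\widetilde x_u\|_1\leq\tau$.
\end{claim}

\begin{proof}
Maintain nonnegative vectors $p$ and $r$ such that $\pi_u=p+\sum_vr(v)\pi_v$,
starting with $p=0$ and $r={\bf1}_u$. While some $v$ has $r(v)\geq\tau^2b(v)$,
add $\beta r(v)$ to $p(v)$, add $(1-\beta)r(v)W(v,w)$ to $r(w)$ for each
neighbor $w$, and set $r(v)$ to zero. This step makes $b(v)$ calls and
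increases $\|p\|_1\leq1$ by at least $\beta\tau^2b(v)$, which bounds the number
of calls.

At the end, $0\leq\pi_u(c)-p(c)\leq\tau^2\sum_vb(v)\pi_v(c)=\tau^2b(c)$ for
every $c$. Set $\widetilde x_u(c)=(p(c)-\tau b(c))_+$. The two vectors differ
only on nodes $c$ with $\pi_u(c)>\tau b(c)$, and these nodes have total degree
at most $1/\tau$.
\end{proof}

\paragraph{The walk phase.}
This phase gets a parameter $M$ with $8\leq M\leq(40L)^3/\e$, and sets
$\beta=M^{-2/3}$ and $\tau=\e/k^2d$. Since $k\geq1/\e$, both $1/\beta$ and
$1/\tau$ are $\poly(kd)$, and $\ln(1/\tau)\leq3L$.

Extend $\widetilde x_u$ to a probability distribution $\mu_u$ by placing the
missing mass on a label that is private to $u$. We round these distributions
by correlated sampling, as in~\cite{KT}. The seed assigns to each label $c$ an
independent exponential variable $\xi_c$ of rate~1, and all vertices of the
atom $u$ get the label $c$ that minimizes $\xi_c/\mu_u(c)$. Atoms that are not
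nodes of $\Gamma$ get private labels.

Two nodes $u$ and $v$ both choose a label $c$ in their common support with
probability
\[
\Big(\sum_j\max\Big\{\frac{\mu_u(j)}{\mu_u(c)},
\frac{\mu_v(j)}{\mu_v(c)}\Big\}\Big)^{-1}
\ \geq\ \frac{\min\{\mu_u(c),\mu_v(c)\}}{\sum_j\max\{\mu_u(j),\mu_v(j)\}}.
\]
Summing over $c$ shows that their labels agree with probability at least
$(1-s)/(1+s)\geq1-2s$, where $s=\|\mu_u-\mu_v\|_1/2$.

A node $u$ can choose a non-private label $c$ only if $\pi_u(c)>\tau b(c)$,
that is, only if $\pi_c(u)>\tau b(u)$. Hence, each label is given to at most
$k/\tau$ vertices. We finish by applying Claim~\ref{clm:trim}, and so the phase
is cheap.

\begin{claim}[progress in a walk phase]\label{clm:walk}
If $X$ is a random $k$-partition with $\E|X|\leq M\cdot\e dn$, then the walk
phase with parameter $M$ yields $\E|X'|\leq40L\cdot M^{2/3}\cdot\e dn$.
\end{claim}

\begin{proof}
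By Claim~\ref{clm:push}, the endpoints of an edge $uv$ of $\Gamma$ get
different labels with probability at most
\[
\|\mu_u-\mu_v\|_1\ \leq\
\|x_u-x_v\|_1+(1-\|x_u\|_1)+(1-\|x_v\|_1)+4\tau .
\]
We sum this bound using Claim~\ref{clm:smooth}, and recall that $m\leq2|X|$,
$m\leq dn/2$ and $|Z|\leq\e dn$. Including the edges added by
Claim~\ref{clm:trim}, we get
\[
\E|X'|\ \leq\ 4\sqrt{6\beta L}\cdot\E|X|+\frac{24L}{\beta}\cdot\e dn
+3\e dn+\e dn
\ \leq\ \big((10\sqrt L+24L)\cdot M^{2/3}+4\big)\cdot\e dn ,
\]
and the claim follows.
\end{proof}

\paragraph{The actual oracle.}
We start with $X=E$, whose oracle makes $d$ queries, and proceed as follows.
\begin{enumerate}
\item Apply walk phases with the parameters
$M_j=(40L)^3\cdot\e^{-(2/3)^j}$, for $j=0,1,\ldots$
Note that $|E|\leq M_0\cdot\e dn$ and $M_{j+1}=40L\cdot M_j^{2/3}$.
By Claim~\ref{clm:walk}, after $O(\log\log k)$ phases we have
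$\E|X|\leq2(40L)^3\cdot\e dn$.
\item Apply $O(a\log L)$ expansion phases. By Claim~\ref{clm:expansion}, we
then have $\E|X|\leq6a|Z|+\e dn/2$.
\item In each part, add to $X$ a smallest set of edges whose removal puts the
part in $\Pi$. The restriction of $Z$ to the part is a candidate, so this adds
at most $|Z|$ edges in total. Since $\Pi$ is additive, $X$ is now valid.
\end{enumerate}
There are $O(\log\log(kd))$ phases, and all of them are cheap.
Theorem~\ref{thm:core} follows.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:general}

Let $\Pi$ be any minor-closed property. We use two known facts.
\begin{itemize}
\item $\Pi$ is defined by finitely many forbidden minors
$F_1,\ldots,F_r$~\cite{RS}.
\item There is a constant $c_\Pi\geq1$ such that, for every $\delta\in(0,1)$,
every $n$-vertex graph in $\Pi$ has a set of at most $\delta n$ vertices whose
removal leaves components of size at most $c_\Pi/\delta^2$~\cite{LT,AST}.
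\end{itemize}
Set $k=\lceil c_\Pi/\delta^2\rceil$, and let $f$ be the largest number of
vertices in any $F_i$. If $n<rfk/\delta$, then we read the entire graph. So
assume otherwise.

\paragraph{Reducing to additive properties.}
A {\sf selection} $\sigma$ consists of one connected component $J_i$ of each
$F_i$, where each $J_i$ has at least one edge. Let $\Pi_\sigma$ be the class of
graphs that have none of the $J_i$'s as a minor. It is an additive
minor-closed property that is contained in $\Pi$. The number of selections is
a constant.

\begin{lemma}[a good selection exists]\label{lem:selection}
For some selection $\sigma$, the graph $G$ has a $k$-decomposition $Z$ such
that $G-Z\in\Pi_\sigma$ and $|Z|\leq(\dist_\Pi(G)+2\delta)\cdot dn$.
\end{lemma}

\begin{proof}
Remove an optimal set of edges, and then remove at most $\delta dn$ more edges
to get a graph $G'\in\Pi$ whose components have size at most $k$. Each $F_i$
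has a component $J_i$ that is a minor of fewer than $f$ components of $G'$.
Otherwise, we could find the components of $F_i$ in distinct components of
$G'$, and $F_i$ would be a minor of $G'$. Since $G'$ has at least $f$
components, $J_i$ is not a single vertex. Remove all edges from the components
of $G'$ that have some $J_i$ as a minor. This removes at most
$rfkd\leq\delta dn$ edges.
\end{proof}

\paragraph{The actual approximator.}
For every selection $\sigma$ and every
$\e\in\{\delta,2\delta,4\delta,\ldots\}\cap(0,1]$, consider the random
decomposition $X$ that Theorem~\ref{thm:core} provides for $\Pi_\sigma$, $\e$
and $k$. We have
\[
\frac{\E|X|}{dn}=\E\Big[\frac{\deg_X(v)}{2d}\Big],
\]
where $v$ is a uniformly random vertex and $\deg_X(v)$ is the number of edges
of $X$ at $v$. Using $O(\delta^{-2}\log(1/\delta))$ independent vertices for
each pair $(\sigma,\e)$, each with a fresh seed, we estimate all these
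expectations to within $\delta$ with probability at least $2/3$. We output the
smallest estimate.

Since $G-X\in\Pi$ always holds, the output is at least $\dist_\Pi(G)-\delta$.
For the upper bound, take $\sigma$ and $Z$ from Lemma~\ref{lem:selection}.
Since $|Z|\leq dn/2$, one of the values of $\e$ satisfies
$|Z|\leq\e dn\leq\max(2|Z|,\delta dn)$. For this pair,
\begin{equation}\label{eq:constant}
\E|X|\ \leq\ (6a+2)\cdot|Z|+\delta dn .
\end{equation}
Hence, the output is at most $(6a+2)\cdot\dist_\Pi(G)+O(\delta)$. Rescaling
$\delta$ proves Theorem~\ref{thm:main} with $C=6a+2$, which equals 20 for
planarity.\qed

\section{The Factor-Two Approximator}

We improve the decomposition of Theorem~\ref{thm:core} by a constant number of
more expensive phases, each of which preserves validity.

\begin{lemma}[an exchange phase]\label{lem:exchange}
Let $\Pi$ be an additive minor-closed property, let $\eta\in(0,1/12]$ be a
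constant, and let $k\geq4$. Given an oracle for a valid $k$-decomposition $X$,
one can implement an oracle for a random valid $k$-decomposition $X'$, using
$(kd)^{O(\log(kd))}$ calls, such that every valid $k$-decomposition $Z$
satisfies
\[
\E|X'|\ \leq\ \big(1-\eta\cdot(\tfrac12-3\eta)\big)\cdot|X|+\eta\cdot|Z| .
\]
\end{lemma}

Starting from~(\ref{eq:constant}) and applying $O(\eta^{-1}\log(a/\eta))$ such
phases, we get
\[
\E|X|\ \leq\ \Big(\frac2{1-6\eta}+\eta\Big)\cdot|Z|+\delta dn .
\]
Using this oracle in the approximator of Section~\ref{sec:general}, and
rescaling $\eta$ and $\delta$, we obtain Theorem~\ref{thm:two}. The rest of
this section proves the lemma.

We use the following theorem of Klein, Plotkin and Rao~\cite{KPR}. There is an
integer $R=R(\Pi,\eta)$ such that, in every graph in $\Pi$ with nonnegative
edge weights, one can remove edges of at most an $\eta$ fraction of the total
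weight so that any two vertices that remain connected are joined by a path of
at most $R$ edges in the original graph.

\paragraph{Patches.}
The {\sf $X$-distance} between two vertices is the smallest number of edges of
$X$ on a path between them in $G$. Let $B(c)$ be the set of vertices at
$X$-distance at most $R$ from the vertex $c$. For $e\in X$, let $C(e)$ be the
set of vertices $c$ such that $e$ has an endpoint in $B(c)$. Then
$|C(e)|\leq\Delta$, where $\Delta=(kd)^{R+2}$.

A {\sf patch with center $c$} is a connected subgraph $H\in\Pi$ of $G[B(c)]$
that has at most $k$ vertices. It need not be induced, and patches with
different centers are considered different. Let $T(H)$ be the set of edges of
$G$ that have an endpoint in $H$, and define
\[
\gain(H)=|X\cap E(H)|-|T(H)\setminus(X\cup E(H))| .
\]
This is the number of removed edges that $H$ restores, minus the number of new
edges that must be removed in order to make $H$ a component.

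\begin{claim}[a good family of patches]\label{clm:patches}
There is a family ${\cal F}$ of vertex-disjoint patches whose total gain is at
least $(1-\eta)\cdot|X|-2|Z|$.
\end{claim}

\begin{proof}
Contract the components of $G-(X\cup Z)$ in $G-Z$, and give each edge of the
resulting simple graph a weight equal to its multiplicity. This graph is in
$\Pi$, and its total weight is at most $|X|$. By the foregoing theorem, we can
add at most $\eta|X|$ edges of $X$ to $Z$, obtaining a set $Z'$, so that any
two vertices in the same component of $G-Z'$ are at $X$-distance at most $R$.

Let ${\cal F}$ consist of the components of $G-Z'$, each centered at one of its
vertices. Together they contain at least $|X|-|X\cap Z|-\eta|X|$ edges of $X$.
Every edge in $T(H)\setminus(X\cup E(H))$ belongs to $Z\setminus X$, and is
counted for at most two members $H$ of ${\cal F}$.
\end{proof}

\paragraph{Weighting the patches.}
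For nonnegative weights $x=(x_H)$ on the patches and $e\in X$, let
$\ell_e(x)=\sum_{H:\,e\in T(H)}x_H$ be the {\sf load} of $e$. We seek weights
that give a large value to the concave function
\[
\Phi(x)=\sum_Hx_H\cdot\gain(H)-\sum_{e\in X}(\ell_e(x)-1)_+ .
\]
We proceed in $S=\lceil\eta^{-2}\ln\Delta\rceil$ rounds. In round $t$, each
$e\in X$ offers a share $q^t_e(c)$ to each $c\in C(e)$, where these shares sum
to~1. Each center $c$ then sets prices $y^t_c(e)\in[0,1]$ for the edges $e$
with $c\in C(e)$. It chooses them to minimize $\sum_eq^t_e(c)\,y^t_c(e)$,
subject to
\begin{equation}\label{eq:prices}
\sum_{e\in X\cap T(H)}y^t_c(e)\ \geq\ \gain(H)
\qquad\mbox{for every patch $H$ with center $c$.}
\end{equation}
This linear program is feasible, since all prices may be set to~1. By duality,
there are nonnegative weights $x^t_H$ on the patches with center $c$ such that
\begin{equation}\label{eq:dual}
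\sum_eq^t_e(c)\,y^t_c(e)
\ =\ \sum_Hx^t_H\cdot\gain(H)
-\sum_e\Big(\sum_{H:\,e\in T(H)}x^t_H-q^t_e(c)\Big)_+ ,
\end{equation}
where $H$ ranges over these patches. The shares are determined by the earlier
prices: $q^t_e(c)$ is proportional to $\exp(\eta\sum_{s<t}y^s_c(e))$.
Let $\overline x$ and $\overline y$ be the averages of the weights and of the
prices over the $S$ rounds.

\begin{claim}[the value of the weights]\label{clm:value}
It holds that $\Phi(\overline x)\geq(\frac12-\frac52\eta)\cdot|X|-|Z|$.
\end{claim}

\begin{proof}
The shares of each edge sum to 1, and $z\mapsto z_+$ is subadditive. So
summing~(\ref{eq:dual}) over all centers gives
$\Phi(x^t)\geq\sum_{e\in X}\sum_{c\in C(e)}q^t_e(c)\,y^t_c(e)$.
The standard regret bound for multiplicative weights~\cite{FS}, with at most
$\Delta$ experts and payoffs in $[0,1]$, states that for each $e$
\[
\frac1S\sum_{t=1}^S\sum_{c\in C(e)}q^t_e(c)\,y^t_c(e)
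\ \geq\ \max_{c\in C(e)}\overline y_c(e)-\eta-\frac{\ln\Delta}{\eta S}
\ \geq\ \max_{c\in C(e)}\overline y_c(e)-2\eta .
\]
By concavity,
$\Phi(\overline x)\geq\sum_{e\in X}\max_c\overline y_c(e)-2\eta|X|$.
Each edge belongs to $T(H)$ for at most two members $H$ of ${\cal F}$, and
the average prices satisfy~(\ref{eq:prices}). Hence,
$\sum_{e\in X}\max_c\overline y_c(e)\geq\frac12\sum_{H\in{\cal F}}\gain(H)$.
Now apply Claim~\ref{clm:patches}.
\end{proof}

\paragraph{Rounding the weights.}
Give each patch $H$ an independent exponential clock of rate $\overline x_H$,
and say that $H$ {\sf fires} if its clock rings by time $\eta$. Each vertex
joins the earliest fired patch that contains it, if there is one. We keep an
edge in two cases:
\begin{enumerate}
\item both of its endpoints joined the same patch $H$, and it belongs to
$E(H)$;
\item neither of its endpoints joined a patch, and it does not belong to $X$.
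\end{enumerate}
Let $X'$ consist of all other edges. Every component of $G-X'$ is a subgraph of
a patch or of a component of $G-X$. So $X'$ is a valid $k$-decomposition.

\begin{claim}[the cost of rounding]\label{clm:round}
It holds that $\E|X'|\leq|X|-\eta\cdot\Phi(\overline x)+\eta^2|X|/2$.
\end{claim}

\begin{proof}
If the earliest fired patch $H$ with $e\in T(H)$ satisfies $e\in E(H)$, then
both endpoints of $e$ join $H$, and $e$ is kept. Hence, an edge $e\notin X$
enters $X'$ with probability at most
$\eta\sum_{H:\,e\in T(H)\setminus E(H)}\overline x_H$.

Now let $e\in X$, let $\ell=\ell_e(\overline x)$, and let
$A=\sum_{H:\,e\in E(H)}\overline x_H\leq\ell$. We show that $e$ is kept with
probability at least $\eta\cdot(A-(\ell-1)_+)-\eta^2/2$. This is trivial for
$\ell=0$. Otherwise, the probability is at least
$(A/\ell)\cdot(1-\exp(-\eta\ell))$. If $\ell\leq1$, then this is at least
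$\eta A-\eta^2/2$. If $\ell>1$, then it is at least $\eta A/\ell-\eta^2/2$, and
$A/\ell\geq A-(\ell-1)$. Summing over all edges proves the claim.
\end{proof}

Claims~\ref{clm:value} and~\ref{clm:round} give the inequality in
Lemma~\ref{lem:exchange}. It remains to bound the number of calls. The program
of a center $c$ depends only on the edges that touch $B(c)$, and on the earlier
prices of centers at $X$-distance at most $2R+1$ from $c$. So the component of
$v$ in $G-X'$ is determined by the seed and by the vertices at $X$-distance
$O(RS)$ from $v$, together with their edges. These are found by
$(kd)^{O(RS)}=(kd)^{O(\log(kd))}$ calls to the oracle for $X$.\qed

\section{The Lower Bound}

Fix a small constant $\eta>0$. Choose integer constants $K$ and $\gamma$ so
large that
\[
K>1/\eta^2
\qquad\mbox{and}\qquad
\Big(1+\frac1K\Big)\cdot\frac{\gamma}{\gamma-2}\leq1+\eta .
\]
We consider 3CNF formulas with $N$ variables and $m=KN$ clauses. The triples
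of variables that appear in the clauses are fixed and known to the algorithm,
and only the signs of the literals are hidden. The following lemma is a variant
of a construction in~\cite{BOT}.

\begin{lemma}[the fixed triples]\label{lem:triples}
There are constants $D\geq3$ and $\rho>0$ such that, for every sufficiently
large $N$, there are $m$ three-element subsets of $[N]$ with the following
properties. Each variable is in at most $D$ triples. The bipartite incidence
graph of variables and triples has girth at least $\gamma$. The indicator
vectors of any $\rho N$ or fewer triples are linearly independent over
$\mathrm{GF}(2)$.
\end{lemma}

\begin{proof}
Choose $2m$ triples uniformly and independently. If $s$ triples sum to zero,
then they cover at most $r=\lfloor3s/2\rfloor$ variables. The expected number
of sets of $s$ triples that cover so few variables is at most
\[
\binom{2m}{s}\binom{N}{r}\Big(\frac rN\Big)^{3s}
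\ \leq\ \Big(K'\sqrt{s/N}\Big)^s ,
\]
where $K'$ depends only on $K$. For a small constant $\rho$, the sum of these
bounds over $s\leq\rho N$ tends to zero. The expected number of cycles shorter
than $\gamma$ is $O(1)$. For a large constant $D$, the expected number of
triples that contain a variable occurring more than $D$ times is at most
$m/10$. So for some outcome we can discard $m$ triples and obtain all three
properties.
\end{proof}

\paragraph{The graph of a formula.}
Each variable and each clause is represented by a {\sf core}. A core is a wheel
in which every edge is replaced by $2D+1$ parallel paths of length two.
A {\sf slot} is a designated pair of rim vertices, and two slots {\sf cross} if
their vertices alternate along the rim.
\begin{itemize}
\item The rim of a variable core is
$p_1,\ldots,p_D,\ q_1,\ldots,q_D,\ p'_D,\ldots,p'_1,\ q'_D,\ldots,q'_1$.
The $i$th occurrence of the variable has a slot $\{p_i,p'_i\}$ for the value 0
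and a slot $\{q_i,q'_i\}$ for the value 1. Two slots cross if and only if their
values differ.
\item The rim of a clause core is $r_1,r_2,r_3,r'_1,r'_2,r'_3$. The $i$th
literal of the clause has the slot $\{r_i,r'_i\}$. Every two slots cross.
\end{itemize}
For each occurrence of a literal we add a {\sf link}, which consists of two
disjoint edges. They join the slot of the literal in the clause core to the
slot of this occurrence in the variable core, for the value that satisfies the
literal. The resulting graph $G_\varphi$ has $6m$ link edges, constant maximum
degree $d$, and $\Theta(N)$ vertices. Other values of $n$ are obtained by adding
isolated vertices.

\begin{lemma}[the distance of $G_\varphi$ to planarity]\label{lem:gadget}
If $\varphi$ is satisfiable, then $G_\varphi$ can be made planar by removing
$4m$ edges. If no assignment satisfies more than $(\frac78+\eta)m$ clauses,
then at least $(\frac{33}8-2\eta)m$ edges must be removed.
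\end{lemma}

\begin{proof}
Given a satisfying assignment, keep one link of a true literal in each clause,
and remove the other $4m$ link edges. Each clause core is now attached to a
single slot of a variable core, and the slots used in a variable core do not
cross. So the clause cores can be drawn as nested chords in the face bounded by
the rim of the variable core, and the graph is planar.

For the second assertion, consider a planar subgraph with the largest number of
edges. It retains a whole path for every edge of every wheel. Otherwise, some
core would have lost at least $2D+1$ edges, and we would gain by restoring this
core and removing its link edges, of which there are at most $2D$. So each core
retains a subdivision of its wheel.

Let $s_1$ be the number of links that retain at least one edge, and let $s_2$
be the number of {\sf complete} links, which retain both. Contracting the
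subdivided wheels shows that the links counted by $s_1$ form a planar subgraph
of the incidence graph. By Euler's formula and the bound on the girth,
\[
s_1\ \leq\ (N+m)\cdot\frac{\gamma}{\gamma-2}\ \leq\ (1+\eta)m .
\]

Two complete links cannot use crossing slots of one core. Indeed, they would
lead to two different cores, which supply disjoint paths between the two
vertices of each slot, and a wheel with two crossing chords has a $K_5$-minor.
Hence, each clause has at most one complete link, and the complete links at a
variable all have the same value. Assigning these values to the variables
satisfies at least $s_2$ clauses, so $s_2\leq(\frac78+\eta)m$. The number of
removed edges is at least $6m-s_1-s_2$.
\end{proof}

\paragraph{The two distributions.}
Describe the $j$th clause by the vector $\sigma_j\in\{0,1\}^3$ of the values
that satisfy its three literals.

In the first distribution, the $\sigma_j$'s are uniform and independent. A
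fixed assignment satisfies each clause independently with probability $7/8$.
By Hoeffding's inequality and a union bound, the second hypothesis of
Lemma~\ref{lem:gadget} fails with probability at most
$2^N\exp(-2\eta^2m)=o(1)$.

In the second distribution, we first choose a uniform assignment
$z\in\{0,1\}^N$. Each $\sigma_j$ is then chosen uniformly and independently
among the four vectors that have the same parity as the restriction of $z$ to
the $j$th triple. This restriction differs from $\sigma_j$ in an even number of
positions, so they agree in at least one. Hence, $z$ satisfies the formula.

By Lemma~\ref{lem:triples}, in the second distribution any $\rho N$ of the
parities are uniform and independent, and hence so are any $\rho N$ of the
$\sigma_j$'s. Fix the names of the vertices, and place the link edge (if any)
last in each adjacency list. Then the answer to a query depends on at most one
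$\sigma_j$, where $j$ is determined by the query. So the view of an adaptive
algorithm that makes at most $\rho N$ queries has the same distribution in the
two cases.

Given $\alpha<33/32$, choose $\eta$ such that $\frac{33}8-2\eta>4\alpha$.
Since $m/dn$ is bounded below by a positive constant, Lemma~\ref{lem:gadget}
shows that an $(\alpha,\delta)$-approximator distinguishes the two
distributions when $\delta$ is a sufficiently small constant. It must therefore
make more than $\rho N=\Omega(n)$ queries, and Theorem~\ref{thm:lower}
follows.\qed

\end{document}
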